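\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}[1]{{\mathcal #1}}
\newcommand{\nm}[1]{\Vert #1 \Vert}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\sg}{{\mathrm{s}}}
\def \e  {\varepsilon}
\def \vt {\vartheta}
\def \lb {\lambda}
\def \g  {\gamma}
\def \om {\omega}
\def \p  {\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Which Observational Noises Permit Universal Forecasting of Dynamical Systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the laws of i.i.d.\ observational noise with finite variance
for which one learning method finds the optimal least squares forecaster
of {\em every} continuous ergodic dynamical system. They are exactly the
absolutely continuous laws and the point masses. We first show that if the
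noise has a density, a clipped support vector machine with explicit,
system independent parameters is almost surely consistent. It needs no
decay of correlations, no regularity of the dynamics, and no bound on or
knowledge of the noise. For Gaussian noise and Lipschitz dynamics with
summable correlations it learns at the rate $1/n$, up to logarithms. We
then show that for any noise law that is neither absolutely continuous nor
a point mass, every method fails to learn the memoryless one-step
forecaster of some uniquely ergodic homeomorphism.
\end{abstract}

\maketitle

Our aim is to decide when ergodicity alone suffices for learning to
forecast a dynamical system from one noisy trajectory. Let $X\subset\R^d$
be compact, let $F:X\to X$ be measurable, and let $\mu$ be an ergodic
invariant probability measure. We draw $x_0$ from $\mu$, put
$x_i:=F^i(x_0)$, and observe
\begin{equation}
z_i:=x_i+\e_i\, ,
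\end{equation}
where the $\e_i$ are i.i.d., independent of $x_0$, and have a law $\nu$
with finite second moment. Moving the mean of the noise into the state
does not change the observations, so we assume $\E\e_i=0$. Fix a memory
length $m\ge1$ and a horizon $l\ge1$, and write $D:=md$ and $q:=m+l$. The
training sequence $T_n:=(z_0,\dots,z_{n+q-2})$ provides the inputs and
outputs
\[
U_i:=(z_i,\dots,z_{i+m-1})\, ,\qquad Y_i:=z_{i+q-1}
\]
for $0\le i<n$. Their noise-free versions are denoted by $u_i$ and $y_i$.
A forecaster $f:\R^D\to\R^d$ has the risk $\ca R(f):=\E\nm{Y_0-f(U_0)}^2$,
which is minimized by the Bayes forecaster $f^*:=\E(y_0|U_0=\cdot\,)$. If
$Q$ is the law of $U_0$ and $\nm\cdot_Q$ the norm of $L_2(Q)$, then
\begin{equation}
\ca R(f)-\ca R(f^*)=\nm{f-f^*}_Q^2\, .
\end{equation}
A learning method is a sequence of measurable maps
$(T_n,z)\mapsto f_{T_n}(z)$. It is {\em consistent} for a system if
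$\nm{f_{T_n}-f^*}_Q\to0$ in probability, and {\em strongly consistent} if
this holds almost surely.

This problem was posed by Anghel and Steinwart \cite{AnSt07,StAn09}. They
proved that a support vector machine (SVM) with prescribed parameters is
consistent when $F$ is Lipschitz, the noise is bounded, and the
correlations of Lipschitz functions are summable or decay at some other
known rate. Later work obtained learning rates from quantitative mixing
conditions combined with regularity assumptions on $f^*$
\cite{HaSt17,HaFe16,BlZa19,KaViRo26}. Without mixing, consistent SVMs are
known to exist, but their parameters depend on the unknown process
\cite{StHuSc09,MaTrSo24}. Other estimates for ergodic data need a known
Lipschitz constant of $f^*$ \cite{YaGy99}, or treat dynamic rather than
observational noise \cite{No01}. Moreover, no density or regression
estimate is consistent for all ergodic processes \cite{AdNo98,No99}. On
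these grounds it was suggested in \cite{AnSt07} that no universal
parameter sequence, and no universal forecaster of any kind, should exist.

We show that the answer is decided by the Lebesgue decomposition of the
noise law. Our main result is the following.

{\em If $\nu$ is absolutely continuous or a point mass, then for all $m$
and $l$ there is a learning method that is strongly consistent for every
ergodic system with continuous $F$. In the absolutely continuous case one
SVM does this for all such $\nu$ and all measurable $F$. For every other
$\nu$, and $m=l=1$, no method is consistent for all ergodic systems with
continuous $F$, even if it may depend on $\nu$.}

The case of a point mass is essentially known \cite{No01}. Here there is
no noise, $Y_i$ is a uniformly continuous function of $U_i$, and the $U_i$
are almost surely dense in the support of $Q$. The nearest neighbor
forecaster therefore converges uniformly on this support. The absolutely
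continuous case is proved in statements 1--4 below. Statements 5 and 6
describe what the SVM gains from decaying correlations, and
statements 7--9 prove the converse.

For the positive results we freeze the trajectory, so that only the noise
is random, and let the SVM learn the best forecaster {\em for this
trajectory}. Ergodicity is used only afterwards, in a step that does not
involve the SVM parameters. Freezing the clean signal is a familiar device
in universal denoising with known noise \cite{SiWe08}. The idea that
conditional densities can replace mixing goes back to Gy\"orfi's density
estimate \cite{Gy81}, and it has been used in kernel regression under
further regularity assumptions \cite{DeRo96}.

The risk is a sum over the $d$ output coordinates. In statements 1--6 we
treat them separately, so that $Y_i$, $y_i$ and all forecasters are real
valued. Let $B:=2+\max_{x\in X}\nm x_\infty$. Condition on $x_0$, and let
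$I$ be uniform on $\{0,\dots,n-1\}$ and independent of the noise. We write
$Q_n$ for the resulting law of $U_I$, and $f_n^*:=\E(y_I|U_I=\cdot\,)$ for
the Bayes forecaster of the trajectory. If $\nu^m$ has a density $\vt$,
then $Q_n$ has the density $a_n$ and $f_n^*=b_n/a_n$, where
\begin{align*}
a_n(z)&:=\frac1n\sum_{i<n}\vt(z-u_i)\, ,\\
b_n(z)&:=\frac1n\sum_{i<n}y_i\,\vt(z-u_i)\, .
\end{align*}
Likewise $Q$ has the density $a$ and $f^*=b/a$, where $a$ and $b$ are the
expectations of $a_n$ and $b_n$ over $x_0$. We use the convention $0/0=0$.

{\em 1) If the noise has a density, a bounded forecaster that is good for
the trajectory is good for the system.} More precisely, let
$\Delta_n:=B|a_n-a|+|b_n-b|$. Then $\nm{\Delta_n}_1\to0$ almost surely,
and every $f$ with $|f|\le B$ satisfies
\begin{equation}\label{transfer}
\nm{f-f^*}_Q^2\le4\nm{f-f_n^*}_{Q_n}^2+4\chi_n\, ,
\end{equation}
where $\chi_n:=\int\min\{\Delta_n^2/a,\,B^2a\}\,dz\le B\nm{\Delta_n}_1$.

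Indeed, translation is continuous in $L_1(\R^D)$, so
$(u,y)\mapsto y\,\vt(\cdot-u)$ is a continuous map from a compact set into
$L_1(\R^D)$. By a partition of unity it is a uniform limit of finite sums
$\sum_k\psi_k(u,y)v_k$ with continuous $\psi_k$ and $v_k\in L_1(\R^D)$.
Birkhoff's theorem for these countably many $\psi_k$ gives
$\nm{b_n-b}_1\to0$ almost surely, and the same argument applies to $a_n$.
We check (\ref{transfer}) pointwise. Where $\Delta_n\ge Ba$, we use
$a(f-f^*)^2\le4B^2a$. Elsewhere $a_n\le2a$, and the identity
\[
a(f-f^*)=a_n(f-f_n^*)+(a-a_n)f+(b_n-b)
\]
gives $a(f-f^*)^2\le4a_n(f-f_n^*)^2+2\Delta_n^2/a$. This proves
(\ref{transfer}). The argument remains valid if we enlarge $B$ and
exchange the roles of system and trajectory. Hence, almost surely, every
bounded $g$ satisfies
\begin{equation}\label{back}
\limsup_{n\to\infty}\nm{g-f_n^*}_{Q_n}^2\le4\nm{g-f^*}_Q^2\, .
\end{equation}

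Let us now define the learning method. Let $H_\g$ be the reproducing
kernel Hilbert space of $k_\g(z,z'):=\exp(-\g^2\nm{z-z'}^2)$ on $\R^D$. We
use two standard facts \cite{StCh08,We05}. First, $H_\g$ consists of
bounded functions and is dense in $L_2$ of every probability measure.
Second, a continuous $g\in L_2(\R^D)$ with Fourier transform $\ca Fg$
belongs to $H_\g$ exactly when
\begin{equation}\label{norm}
\nm g_{H_\g}^2=c_D\,\g^D\int|\ca Fg(\om)|^2e^{\nm\om^2/(4\g^2)}d\om
\end{equation}
is finite. In particular, $\nm g_{H_\g}^2\le\g^D\nm g_{H_1}^2$ for
$\g\ge1$. The SVM solution $\hat f$ is the minimizer over $H_\g$ of
\begin{equation}\label{svm}
\lb\nm f_{H_\g}^2+\frac1n\sum_{i<n}\bigl(Y_i-f(U_i)\bigr)^2 .
\end{equation}
Since (\ref{transfer}) requires a bounded forecaster, we clip $\hat f$, as
is customary \cite{StCh08,GyKo02}, writing
$[t]_M:=\max\{-M,\min\{t,M\}\}$. As $X$ is unknown and the noise may be
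unbounded, the clipping level has to be learned too. Enumerate the
half-open dyadic cubes of $\R^D$ as $A_1,A_2,\dots$, and for $n\ge3$ put
\begin{equation}\label{level}
M_n:=1+\max_{k\le\log n}
\frac{\bigl|\sum_{i<n}Y_i\one_{A_k}(U_i)\bigr|}
{n^{3/4}+\sum_{i<n}\one_{A_k}(U_i)}\, .
\end{equation}
The {\em clipped SVM} is $f_{T_n}:=[\hat f]_{M_n}$, where $\hat f$ is
computed with parameters $(\lb_n,\g_n)$.

{\em 2) The clipping level is eventually correct.} For every noise law,
almost surely for all large $n$,
\begin{equation}\label{Mn}
\nm{f^*}_{L_\infty(Q)}\le M_n\le B\, .
\end{equation}
The process $(x_i,\e_i)$ is ergodic because $(\e_i)$ is mixing. So if
$Q(A_k)>0$, the $k$th ratio in (\ref{level}) tends to
$|\int_{A_k}f^*dQ|/Q(A_k)$. By martingale convergence the supremum of
these limits is $\nm{f^*}_{L_\infty(Q)}$, which gives the lower bound. For
the upper bound, note that $S_{n,k}:=\sum_{i<n}(Y_i-y_i)\one_{A_k}(U_i)$
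is a martingale in $n$, since $l\ge1$. By Doob's inequality, the
probability that $|S_{n,k}|>2^{3r/4}$ for some $n\le2^{r+1}$ and
$k\le r+1$ is $O(r2^{-r/2})$. This is summable in $r$. Thus eventually
$|S_{n,k}|\le n^{3/4}$ for all $k\le\log n$, and then $|y_i|\le B-2$ gives
$M_n\le B$.

{\em 3) The SVM satisfies an oracle inequality along every trajectory.}
Let $n\ge3$, $L:=\log n$, $\lb\ge1/n$, $\g\ge1$, and
\[
\tau_n:=\frac1n\sum_{i<n}\Bigl(Y_i^2\one_{\{|Y_i|>L\}}
+\nm{U_i}_\infty^2\one_{\{\nm{U_i}_\infty>L\}}\Bigr) .
\]
Fix $x_0$ and a function $g\in H_\g$ with $|g|\le L$. Then, with
probability at least $1-2n^{-2}$ over the noise,
\begin{align}\label{oracle}
\nm{[\hat f]_L-f_n^*}_{Q_n}^2\le C\Bigl(&\lb\nm g_{H_\g}^2
+\nm{g-f_n^*}_{Q_n}^2\\
&+\frac{\g^DL^{2D+3}}n+\tau_n+\E\tau_n\Bigr) .\notag
\end{align}
In this statement and its proof, expectations are over the noise and
constants $C$ depend only on $D$ and $q$. The proof adapts the usual
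covering argument \cite{GyKo02} to samples that are not identically
distributed.

Let $\phi:=\E([Y_I]_L|U_I=\cdot\,)$. Jensen's inequality gives
$\nm{\phi-f_n^*}_{Q_n}^2\le\E\tau_n$, so it suffices to prove
(\ref{oracle}) with $\phi$ in place of $f_n^*$. For $|h|\le L$ define
\[
\ell_i(h):=\bigl([Y_i]_L-h(U_i)\bigr)^2-\bigl([Y_i]_L-\phi(U_i)\bigr)^2 ,
\]
and let $\hat{\ca E}(h)$ be the average of the $\ell_i(h)$. Its
expectation is $\ca E(h):=\nm{h-\phi}_{Q_n}^2$. Moreover,
$|\ell_i|\le4L^2$ and $\sum_i\E\ell_i^2\le16L^2n\,\ca E$. The $\ell_i$
whose indices lie in one residue class modulo $q$ are independent. We
apply H\"older's inequality to the $q$ classes, in the manner of
\cite{Ho63}, and use $e^v\le1+v+v^2$ for $|v|\le1$. With $s:=1/(32L^2)$
this gives
\[
\E\exp\Bigl(\pm\frac{ns}q\hat{\ca E}\Bigr)\le
\exp\Bigl(\frac{ns}q\bigl(\pm\ca E+\tfrac12\ca E\bigr)\Bigr) .
\]
Hence, for fixed $h$ and $t>0$, each of the inequalities
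\begin{equation}\label{bern}
\tfrac12\ca E(h)-\frac{qt}{sn}\le\hat{\ca E}(h)\le
\tfrac32\ca E(h)+\frac{qt}{sn}
\end{equation}
fails with probability at most $e^{-t}$.

Next we cover the ball of radius $\rho:=\sqrt{5n}\,L$ in $H_\g$. Divide
$[-L,L]^D$ into at most $C(\g L)^D$ cells such that
$2\g^2\nm v^2\le1$ for all points $c+v$ of the cell with center $c$. We
have $k_\g(v,v')=\sum_\alpha e_\alpha(v)e_\alpha(v')$, where
\[
e_\alpha(v):=e^{-\g^2\nm v^2}(\sqrt2\,\g v)^\alpha/\sqrt{\alpha!}
\]
and $\alpha$ runs over multi-indices. So each $f$ in the ball can be
written as $f(c+v)=\sum_\alpha\beta_\alpha e_\alpha(v)$ with
$\sum_\alpha\beta_\alpha^2\le\rho^2$ \cite{StCh08}. On the cell,
$\sum_\alpha e_\alpha^2=1$ and $\sum_{|\alpha|\ge N}e_\alpha^2\le1/N!$.
For a suitable $N\le CL$, dropping the terms with $|\alpha|\ge N$
therefore changes $f$ by at most $1/(2n)$. The remaining coefficient
vectors have a Euclidean $1/(2n)$-net with at most $(1+4n\rho)^{N^D}$
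points. We do this in each cell, clip at $L$, and extend by zero. The
result is a set $\ca N$ of functions with
$\log|\ca N|\le C\g^DL^{2D+1}$, such that for each $f$ in the ball some
$h\in\ca N$ is within $1/n$ of $[f]_L$ on $[-L,L]^D$. For this $h$,
\begin{align*}
|\hat{\ca E}([f]_L)-\hat{\ca E}(h)|&\le4L/n+4\tau_n\, ,\\
|\ca E([f]_L)-\ca E(h)|&\le4L/n+4\E\tau_n\, .
\end{align*}

If $\tau_n>4L^2$, there is nothing to prove. Otherwise, comparing
$\hat f$ with $0$ in (\ref{svm}) shows $\lb\nm{\hat f}_{H_\g}^2\le5L^2$,
so $\hat f$ lies in the ball. Clipping is a contraction, and
\[
(Y-g)^2\le([Y]_L-g)^2+4Y^2\one_{\{|Y|>L\}}\, .
\]
Comparing $\hat f$ with $g$ in (\ref{svm}) therefore yields
\[
\hat{\ca E}([\hat f]_L)\le\lb\nm g_{H_\g}^2+\hat{\ca E}(g)+4\tau_n\, .
\]
Now apply the left inequality of (\ref{bern}) to all $h\in\ca N$ with
$t=\log|\ca N|+2L$, and the right one to $g$ with $t=2L$. This proves
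(\ref{oracle}).

{\em 4) If the noise has a density, the clipped SVM is strongly consistent
for every ergodic system.} This holds for all parameter sequences with
$\lb_n\ge1/n$, $\g_n\ge1$, and
\begin{equation}\label{params}
\lb_n\g_n^D\to0\, ,\qquad \g_n^D(\log n)^{2D+3}/n\to0\, .
\end{equation}
Examples are $(\lb_n,\g_n)=(1/n,\log n)$, and $(n^{-\alpha},n^\beta)$
whenever $0\le D\beta<\alpha\le1$.

To prove this, put $\zeta_i:=B+\nm{\e_i}_\infty$. Then
\begin{equation}\label{tau}
\tau_n\le\frac qn\sum_{i<n+q}\zeta_i^2\one_{\{\zeta_i>\log n\}}\, .
\end{equation}
As the $\zeta_i^2$ are i.i.d.\ and integrable, the right side tends to
zero in mean and, by the strong law of large numbers, almost surely. Fix
$g\in H_1$. Then $|g|\le L$ for large $n$, and
$\lb_n\nm g_{H_{\g_n}}^2\to0$. Combining (\ref{oracle}) with the
Borel--Cantelli lemma and (\ref{back}), we find that almost surely
\[
\limsup_{n\to\infty}\nm{[\hat f]_L-f_n^*}_{Q_n}^2\le4C\nm{g-f^*}_Q^2\, .
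\]
Since $H_1$ is dense in $L_2(Q)$, the left side vanishes almost surely.
Clipping to an interval does not increase the distance to any point of
that interval. So, once (\ref{Mn}) holds and $L\ge B$, inequality
(\ref{transfer}) gives
\begin{align}
\nm{f_{T_n}-f^*}_Q^2&\le\nm{[\hat f]_B-f^*}_Q^2\notag\\
&\le4\nm{[\hat f]_L-f_n^*}_{Q_n}^2+4\chi_n\, ,\label{final}
\end{align}
and both terms tend to zero. Note that $\chi_n$ may do so arbitrarily
slowly. This is harmless because it is not multiplied by a power of
$1/\lb_n$, and so no speed in the ergodic theorem has to be known.

When such a speed is available, it can be measured by
\[
V_n:=\sup_\psi\Var\Bigl(\frac1n\sum_{i<n}\psi(u_i,y_i)\Bigr) ,
\]
where $\psi$ runs over the functions with Lipschitz constant one. The mean
ergodic theorem and the Arzel\`a--Ascoli theorem give $V_n\to0$ for every
ergodic system. If $F$ is Lipschitz, then $\psi(u_0,y_0)$ is a Lipschitz
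function of $x_0$. If in addition the correlations of Lipschitz functions
are summable, each of these variances is $O(1/n)$, and the uniform
boundedness principle gives $V_n=O(1/n)$. In the same way, correlations of
order $k^{-\kappa}$ at lag $k$, with $0<\kappa<1$, give
$V_n=O(n^{-\kappa})$.

{\em 5) Decay of correlations can replace the density.} For every noise
law, the clipped SVM is consistent provided that $\g_n\ge1$,
$\lb_n\g_n^D\to0$, and
\[
r_n:=(1/n+\g_n^2V_n)^{1/2}=o(\lb_n)\, .
\]
If $V_n=O(1/n)$, this allows $(\lb_n,\g_n)=(n^{-\alpha},n^\beta)$ with
$0\le D\beta<\alpha$ and $\alpha+\beta<1/2$. These sequences satisfy
(\ref{params}) and, for $m=1$, include those of \cite{AnSt07}. A single
method thus covers both statement 4 and the setting of \cite{AnSt07}, and
the bound on the noise is not needed in either.

For the proof, consider the average over $j<n$ of
$Y_je^{\mathrm i\langle\om,U_j\rangle}$. Its variance given $x_0$ is
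$O(1/n)$, uniformly in $x_0$ and $\om$, because terms at distance at least
$q$ are independent. Its mean given $x_0$ is the average of
$y_je^{\mathrm i\langle\om,u_j\rangle}$ times a constant of modulus at
most one. Its total variance is therefore $O(1/n+(1+\nm\om^2)V_n)$, and
the same holds with $1$ in place of $Y_j$. Now $k_\g$ and $k_\g^2$ are, as
functions of $z-z'$, the characteristic functions of centered Gaussian
laws with variances $2\g^2$ and $4\g^2$ per coordinate. We integrate over
$\om$ with respect to these laws. This shows that the averages of
$Y_jk_\g(U_j,\cdot)$ and of $k_\g(U_j,\cdot)\otimes k_\g(U_j,\cdot)$ have
mean squared deviation $O(r_n^2)$ from their expectations, in $H_\g$ and
$H_\g\otimes H_\g$ respectively. Consequently $\ca R(f)-\ca R(0)$ differs
from its empirical version by at most
$O_P(r_n)(\nm f_{H_\g}+\nm f_{H_\g}^2)$, uniformly in $f$. Here $O_P$
denotes order in probability. Both $\hat f$ and any fixed $g\in H_1$ have
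squared $H_{\g_n}$-norm $O_P(1/\lb_n)$, so (\ref{svm}) gives
\[
\ca R(\hat f)\le\ca R(g)+\lb_n\g_n^D\nm g_{H_1}^2+O_P(r_n/\lb_n)\, .
\]
As $H_1$ is dense, $\hat f$ is consistent, and by (\ref{Mn}) so is
$f_{T_n}$.

{\em 6) For Gaussian noise, forecasters are learned almost as fast as time
averages.} If $\nu$ is a nondegenerate Gaussian law, then for every
ergodic system the clipped SVM with $(\lb_n,\g_n)=(1/n,\log n)$ satisfies
\begin{equation}\label{rate}
\ca R(f_{T_n})-\ca R(f^*)=O_P\Bigl(\frac{(\log n)^{3D+3}}n+V_n\Bigr) .
\end{equation}
For Lipschitz $F$ with summable correlations this is $1/n$ up to
logarithms. In comparison, the forecasting rates of \cite{HaSt17} require
geometrically decaying correlations and are of the form $n^{-c}$ with
$c<1$.

To obtain (\ref{rate}) we approximate $f_n^*$ by a Fourier truncation, as
is usual for analytic functions \cite{VaZa09}. Constants may now depend on
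$X$ and $\nu$, but not on $x_0$ or $n$. Since $\vt$ is Gaussian,
\[
f_n^*(z)=\frac{\sum_iy_iw_ie^{\langle z,v_i\rangle}}
{\sum_iw_ie^{\langle z,v_i\rangle}}
\]
with $w_i>0$ and $\nm{v_i}\le1/\kappa$ for a constant $\kappa>0$. For
complex $z$ with $\nm{\mathrm{Im}\,z}\le\kappa$, the real part of each
term of the denominator is at least half its modulus. So $f_n^*$ is
analytic and bounded by $2B$ on this strip. Let $W$ be the convolution of
$\one_{[-L,L]^D}$ with the standard Gaussian density. It is entire, and
$|W(z+\mathrm iz')|\le e^{\nm{z'}^2/2}W(z)$ for real $z,z'$. Shifting the
contour of integration gives
\[
|\ca F(f_n^*W)(\om)|\le CL^De^{-\kappa\nm\om}\, .
\]
Let $g$ arise from $f_n^*W$ by deleting the frequencies with
$\nm\om>4\kappa L^2$. The remaining ones satisfy
$\nm\om^2/(4\g_n^2)\le\kappa\nm\om$, so (\ref{norm}) gives
$\nm g_{H_{\g_n}}^2\le CL^{3D}$. Moreover,
$|g-f_n^*W|\le CL^De^{-2\kappa^2L^2}$, and in particular $|g|\le L$ for
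large $n$. Gaussian tails give $\int(1-W)\,dQ_n\le C/n$ and, by
(\ref{tau}), $\E\tau_n\le C/n$. Hence $\nm{g-f_n^*}_{Q_n}^2\le C/n$, and
the right side of (\ref{oracle}) is $O_P(L^{3D+3}/n)$.

It remains to bound $\chi_n$ in (\ref{final}). On the bounded range of
$(u,y)$, the functions $\vt(z-u)$ and $y\,\vt(z-u)$ have Lipschitz
constants at most $Ce^{C\nm z}\vt(z)$, while
$a(z)\ge C^{-1}e^{-C\nm z}\vt(z)$. Therefore
\[
\E\chi_n\le\int\frac{\E\Delta_n^2}a\,dz\le
C'V_n\int e^{3C\nm z}\vt(z)\,dz\, .
\]
The last integral is finite, which proves (\ref{rate}).

We now turn to the converse, for which we set $m=l=1$ and start with fresh
notation. Assume that $\nu$ is neither absolutely continuous nor a point
mass. We build {\em decoy} systems that spend nearly all their time on a
set of very small volume. The singular part of the noise cannot spread
such a set out, and this distorts the Bayes forecaster on a set of large
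volume. We then construct one system whose trajectories look like decoys
on infinitely many time scales. Misleading an estimate in stages is the
strategy of \cite{AdNo98}, and we pass to the limit by successive
conjugations as in \cite{AnKa70}. The results of \cite{AdNo98,No99} do not
apply themselves, since here the data must come from a continuous map and
a prescribed noise.

Let $\Omega:=\{0,1\}^{\mathbb N}$ carry the fair coin measure $\pi$. We
read $w\in\Omega$ as a dyadic integer with the least significant digit
first. The adding machine $w\mapsto w+1$ is a homeomorphism whose only
invariant measure is $\pi$. Commas denote concatenation of words, and
$\oplus$ denotes digitwise addition modulo two. Every continuous injection
$\p:\Omega\to\R^d$ defines a uniquely ergodic homeomorphism $F_\p$ of
$\p(\Omega)$ by
\[
F_\p(\p(w)):=\p(w+1)\, .
\]
We write $\mu_\p$ for its invariant measure, $Q_\p:=\mu_\p*\nu$ for its
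input law, $f_\p$ for its Bayes forecaster, and $\E_\p$ for expectation
over its training sequences. Suppose, for a contradiction, that a learning
method is consistent for all these systems with absolutely continuous
$\mu_\p$.

For $r>0$ let $\iota_r$ be a continuous injection of $\Omega$ into the
ball of radius $r$ about the origin, such that the image $\mu_0$ of $\pi$
is absolutely continuous and has mean zero. To obtain one, distribute the
digits among the $d$ coordinates, and in each use the usual coding of a
symmetric Cantor set of positive length. For $t\in\R^d$ with $\nm t>10r$
put
\[
\iota(w_1,w_2,\dots):=w_1t+\iota_r(w_2,w_3,\dots)\, .
\]
The range of $\iota$ consists of two pieces $K_0$ and $K_1=K_0+t$, which
carry $\mu_0$ and its translate $\mu_1$. We call $\p=\iota\circ\Phi$ a
{\em rearrangement} if $\Phi$ is a $\pi$-preserving homeomorphism of
$\Omega$ that keeps the first digit. Then $F_\p$ exchanges $K_0$ and
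$K_1$. All rearrangements have the same invariant measure
$\mu:=(\mu_0+\mu_1)/2$ and the same absolutely continuous input law
$Q:=\mu*\nu$. For a Borel set $A$ let
\[
\dist_A(f,g):=\int_A\min\{1,\nm{f-g}\}\,dQ\, ,
\]
where we omit $A$ if $A=\R^d$.

Given a rearrangement $\p$ and integers $s,J\ge1$, split $w=(i,a,\xi)$
into words $i,a$ of length $s$ and a tail $\xi$. We call $w$ {\em rare} if
$i$ is odd and $a=0$, which has probability $2^{-s-1}$. For a word $j$ of
length $J$ and $\theta\in\Omega$, define the decoy
\[
\p_{j,\theta}(w):=
\begin{cases}
\p(i,1-j_1,\xi\oplus\theta)&\text{if $w$ is rare,}\\
\p(i,j,a,\xi)&\text{otherwise.}
\end{cases}
\]
This is a continuous injection, because the arguments of $\p$ in the two
cases differ in digit $s+1$. Its invariant measure is absolutely
continuous and does not depend on $\theta$. Let $G_j$ be the set on which
the density of its input law is positive.

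{\em 7) Decoys have the wrong Bayes forecaster.} We can choose $r$, $t$, a
rearrangement $\p_0$, and constants $\delta>0$ and $s_0$ with the
following property. Let $\p=\p_0\circ\Phi$ be a rearrangement for which
$\Phi$ keeps the first $s_0$ digits, and let $s\ge s_0$. Then there are a
length $J$ and a digit $\beta$ such that
\begin{equation}\label{gap}
\dist_{G_j}(f_\psi,f_{\p_0})\ge\delta
\end{equation}
for all decoys $\psi=\p_{j,\theta}$ with $j_1=\beta$.

To see this, let $\nu=\nu^\ac+\nu^\sg$ be the Lebesgue decomposition. For
$\eta>0$ take a compact Lebesgue null set $Z$ with
$\nu^\sg(\R^d\setminus Z)\le\eta$. The non-rare states of $\psi$ lie in
the $\p$-images of the $2^s$ cylinders $(i,j)$. Let $E_j$ be the Minkowski
sum of $Z$ and the union of these images. Their diameters tend to zero
uniformly as $J\to\infty$. Hence so does the volume of $E_j$, and
\begin{equation}\label{thin}
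\lim_{J\to\infty}\max_jQ(E_j)=0\, .
\end{equation}
By construction, non-rare states combined with $\nu^\sg$ contribute a mass
of at most $\eta$ to $Q_\psi$ outside $E_j$. We distinguish two cases.

Suppose first that $\nu=\nu^\sg$. Take distinct points $e,e'$ in the
support of $\nu$, and let $r:=\nm{e-e'}/20$. Let $p_0$ and
$p_1=p_0(\cdot-t)$ be the densities of $\mu_0*\nu$ and $\mu_1*\nu$. The
difference of two independent variables with density $p_0$ has the density
$t\mapsto\int p_0(z)p_0(z-t)\,dz$, and its norm exceeds $10r$ with
positive probability. So $\int p_0p_1\,dz>0$ for some $t$ with
$\nm t>10r$. Replacing $t$ by $-t$ if necessary, we may assume that
$G:=\{p_0\ge p_1>0\}$ satisfies $g:=\int_Gp_1\,dz>0$. Put $\p_0:=\iota$
and $s_0:=1$. Given an observation in $G$, the next state lies in $K_1$
with probability at least $1/2$. Hence
$\nm{f_{\p_0}}\ge\nm t/2-r\ge4r$ on $G$.

In the decoy, a rare state is followed by a state in $K_0$. Hence
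$\nm{f_\psi}\le r+\nm t\,v$, where $v(z)$ is the conditional probability
of a non-rare state given the observation $z$. The law of the observation
given a rare state depends only on $j_1$, and we call it $\sigma_{j_1}$.
We have $\sigma_0+\sigma_1=2\mu_1*\nu\le4Q$, so we can choose $\beta$ with
$\sigma_\beta(G)\ge g$. If $j_1=\beta$, then also
$\sigma_\beta\le2^{s+1}Q_\psi$. Thus $\sigma_\beta(G_j)=1$ and
\[
\int v\,d\sigma_\beta\le4Q(E_j)+2^{s+1}\eta\, .
\]
Choose first $\eta$ and then, by (\ref{thin}), $J$ so that the right side
is at most $gr/(2\nm t)$. By Markov's inequality, the set
$G\cap G_j\cap\{v\le r/\nm t\}$ has $\sigma_\beta$-measure at least $g/2$,
and hence $Q$-measure at least $g/8$. On this set
$\nm{f_\psi-f_{\p_0}}\ge2r$. So (\ref{gap}) holds with
$\delta:=\min\{1,2r\}\,g/8$.

Suppose now that $\nu^\ac$ and $\nu^\sg$ are both nonzero. For
$\bullet\in\{\ac,\sg\}$, let $p_0^\bullet$, $p_1^\bullet$ and $p^\bullet$
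be the densities of $\mu_0*\nu^\bullet$, $\mu_1*\nu^\bullet$ and
$\mu*\nu^\bullet$. We choose $r$ and $t$ so that
\begin{equation}\label{det}
p_0^\ac p_1^\sg-p_0^\sg p_1^\ac\ne0
\end{equation}
on a set of positive volume. If this were impossible, then for every $r$
we would have $p_0^\ac(z)p_0^\sg(z')=p_0^\sg(z)p_0^\ac(z')$ for almost all
pairs with $\nm{z-z'}>10r$. Letting $r\to0$ would give
$\nu^\ac\otimes\nu^\sg=\nu^\sg\otimes\nu^\ac$ off the diagonal, which is
null for both measures. Taking marginals would make $\nu^\sg$ a multiple
of $\nu^\ac$, which is absurd.

For a rearrangement or decoy $\p$, let $p_\p^\bullet$ and $N_\p^\bullet$
be the densities of $\mu_\p*\nu^\bullet$ and of the vector measure
$(F_\p\,d\mu_\p)*\nu^\bullet$. With $R:=\nm t+r$ we have
$\nm{N_\p^\bullet}\le Rp_\p^\bullet$ and
\begin{equation}\label{bayes}
f_\p=(N_\p^\ac+N_\p^\sg)/(p_\p^\ac+p_\p^\sg)\, .
\end{equation}
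Let $\Phi$ act on the first $k$ digits by a uniformly random permutation
of the words of length $k$ that keeps the first digit, and let
$\p=\iota\circ\Phi$. Then $F_\p$ sends any given point of one piece into
the $\iota$-image of a uniformly random cylinder of length $k$ in the
other piece. As $k\to\infty$, the mean of $F_\p$ therefore tends uniformly
to $t\one_{K_0}$, and the mean of $N_\p^\bullet$ tends almost everywhere
to $tp_0^\bullet/2$. So the mean of $N_\p^\ac p^\sg-N_\p^\sg p^\ac$ tends
to $t/4$ times the left side of (\ref{det}). It follows that for some
rearrangement $\p_0$ this expression is nonzero on a set of positive
volume. By (\ref{bayes}), the function $h:=N_{\p_0}^\ac/p^\ac$ then
satisfies
\[
2\delta:=\int\min\{1,\nm{h-f_{\p_0}}\}\,p^\ac\,dz>0\, .
\]

We show that $f_\psi$ is close to $h$. Let $d(s_0)$ be the largest
diameter of the $\p_0$-image of a cylinder of length $s_0$. All decoys
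under consideration satisfy $\nm{\psi-\p_0}\le d(s_0)$ on $\Omega$. If
$\vt$ is the density of $\nu^\ac$, then
\[
N_\psi^\ac(z)=\int\psi(w+1)\,\vt(z-\psi(w))\,\pi(dw)\, ,
\]
and $p_\psi^\ac$ is the same integral without the factor $\psi(w+1)$. By
continuity of translation in $L_1$, both $\nm{p_\psi^\ac-p^\ac}_1$ and
$\nm{N_\psi^\ac-N_{\p_0}^\ac}_1$ are bounded by a number $\epsilon(s_0)$
that does not depend on $\psi$ and tends to zero as $s_0\to\infty$. By
(\ref{bayes}),
\begin{align*}
p^\ac(f_\psi-h)={}&f_\psi(p^\ac-p_\psi^\ac)+(N_\psi^\ac-N_{\p_0}^\ac)\\
&+(N_\psi^\sg-f_\psi p_\psi^\sg)\, .
\end{align*}
Outside $E_j$ the density $p_\psi^\sg$ has mass at most $\eta+2^{-s}$.
Moreover, $p^\ac$ has mass at most $Q(E_j)$ on $E_j$ and at most
$\epsilon(s_0)$ outside $G_j$. Since $p^\ac dz\le dQ$, the triangle
inequality shows that the left side of (\ref{gap}) is at least
\[
2\delta-(R+2)\epsilon(s_0)-2R(\eta+2^{-s_0})-Q(E_j)\, .
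\]
Choose $s_0$ and $\eta$ so that the two middle terms total at most
$\delta/2$. Then, given $\p$ and $s$, choose $J$ by (\ref{thin}) so that
$Q(E_j)\le\delta/2$. This proves (\ref{gap}) for either digit $\beta$.

Statement 7 remains true when $s_0$ is increased. With $d(s_0)$ defined as
above in both cases, we may therefore assume that $2^{-s_0}$ and $d(s_0)$
are at most $\delta/16$.

{\em 8) A small change of the dynamics makes long trajectories look like
decoys.} Let $\p$ and $s$ be as in statement 7. For all sufficiently large
$n$ there is a $\pi$-preserving homeomorphism $\Psi$ of $\Omega$ that
keeps the first $s$ digits, permutes the cylinders of each sufficiently
large length, and satisfies
\begin{align}
\pi\{w:\Psi(w+1)\ne\Psi(w)+1\}&\le3\cdot2^{-s},\label{small}\\
\E_{\p\circ\Psi}\dist(f_{T_n},f_{\p_0})&\ge\delta/4\, .\label{fail}
\end{align}

Take $J$ and $\beta$ from statement 7. The method is consistent for each
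decoy $\psi=\p_{j,\theta}$, and on $G_j$ the measure $Q$ is absolutely
continuous with respect to $Q_\psi$. Hence
$\E_\psi\dist_{G_j}(f_{T_n},f_\psi)\to0$. Let $j$ and $\theta$ be
independent and uniform. As $j_1=\beta$ with probability $1/2$,
(\ref{gap}) and Fatou's lemma show that for all large $n$
\begin{equation}\label{avg}
\E_{j,\theta}\,\E_{\p_{j,\theta}}\dist(f_{T_n},f_{\p_0})\ge3\delta/8\, .
\end{equation}
Fix such an $n$, and choose $k$ with $n2^{-k}\le\delta/16$. Split
$w=(i,a,c,j,u,\xi)$ into words of lengths $s,s,k,J,s$ and a tail, and put
$j':=(j_2,\dots,j_J)$. For $\theta\in\Omega$, let $\theta^\circ$ consist
of the $s$ digits of $\theta$ that follow its first $k+J-1+s$ digits.
Writing $0$ for the zero word of length $s$, we define $\Psi_\theta(w)$ to
be
\begin{align*}
\text{(i)}\quad&\bigl(i,1-j_1,(c,j',u,0,\xi)\oplus\theta\bigr)\, ,\\
\text{(ii)}\quad&(i,j,0,c,\theta^\circ\oplus a,\xi)\, ,\\
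\text{(iii)}\quad&(i,j,a,c,u,\xi)\, .
\end{align*}
Here (i) applies if $w$ is rare, (ii) applies if $i$ is odd, $a\ne0$ and
$u=\theta^\circ$, and (iii) applies otherwise.

To see that $\Psi_\theta$ is a bijection, split its value into words
$(i,\bar\jmath,\bar a,\bar c,\bar u)$ of lengths $s,J,s,k,s$ and a tail.
For even $i$ only (iii) occurs. For odd $i$ the three cases map
bijectively onto the sets $\{\bar u=\theta^\circ\}$,
$\{\bar u\ne\theta^\circ,\bar a=0\}$ and
$\{\bar u\ne\theta^\circ,\bar a\ne0\}$. Moreover, $\Psi_\theta$ permutes
the cylinders of length $3s+k+J$, and on each of them it changes the tail
only by digitwise addition of a fixed sequence. So it is a
$\pi$-preserving homeomorphism that also permutes the cylinders of each
greater length. If $i$ contains a zero, $a\ne0$ and $u\ne\theta^\circ$,
then adding one changes only $i$, and (iii) applies to both $w$ and $w+1$.
This gives (\ref{small}) for every $\theta$.

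Now let $w$ and $\theta$ be independent and uniform, and put
\begin{align*}
\tilde w&:=(i,a,c,u,\xi)\, ,\\
\tilde\theta&:=\theta\oplus(c,j',u,0,\xi)\oplus(c,u,\xi)\, .
\end{align*}
Then $j$, $\tilde w$ and $\tilde\theta$ are independent and uniform. The
two copies of $c$ cancel, so $\tilde\theta$ does not depend on $(i,a,c)$.
Outside an event of probability at most $2^{-s}+n2^{-k}\le\delta/8$, we
have $u\ne\theta^\circ$, and adding $1,\dots,n$ to $w$ changes only
$(i,a,c)$. In that case (ii) never occurs, and comparing the definitions
gives
\[
\p\bigl(\Psi_\theta(w+b)\bigr)=\p_{j,\tilde\theta}(\tilde w+b)\, ,
\qquad 0\le b\le n\, .
\]
With the same noise added to both sides, the two training sequences
coincide. Since $\dist\le1$, it follows from (\ref{avg}) that the average
over $\theta$ of $\E_{\p\circ\Psi_\theta}\dist(f_{T_n},f_{\p_0})$ is at
least $\delta/4$. So (\ref{fail}) holds for some $\Psi=\Psi_\theta$.

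{\em 9) No learning method is consistent for all continuous ergodic
systems.} Starting from $\p_0$ and $s_1:=s_0$, we apply statement 8 to
$\p_{k-1}$ and $s_k$. This yields $n_k\ge k$ and $\Psi_k$, and we put
$\p_k:=\p_{k-1}\circ\Psi_k$. We then choose $s_{k+1}>s_k$ so large that
$\Phi_k:=\Psi_1\circ\dots\circ\Psi_k$ permutes the cylinders of length
$s_{k+1}$, and that
\begin{equation}\label{next}
6n_k2^{-s_{k+1}}\le\delta/16\, .
\end{equation}
All $\Phi_{k'}$ with $k'\ge k$ induce the same permutation of these
cylinders. Hence the $\Phi_k$ converge uniformly to a map $\Phi$ that
induces each of these permutations. Thus $\Phi$ is a $\pi$-preserving
homeomorphism that keeps the first $s_0$ digits, $\p:=\p_0\circ\Phi$ is a
rearrangement, and $F_{\p_k}\to F_\p$ uniformly.

By (\ref{small}) we have
$\mu\{F_{\p_k}\ne F_{\p_{k-1}}\}\le3\cdot2^{-s_k}$, and summation gives
$\mu\{F_\p\ne F_{\p_k}\}\le6\cdot2^{-s_{k+1}}$. Both $F_\p$ and $F_{\p_k}$
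preserve $\mu$. By (\ref{next}), their trajectories from a common initial
point drawn from $\mu$ therefore agree up to time $n_k$, except with
probability at most $\delta/16$. Furthermore, since $\Phi$ keeps the first
$s_0$ digits, $\nm{F_\p-F_{\p_0}}\le d(s_0)\le\delta/16$ everywhere.
Taking conditional expectations gives $\dist(f_\p,f_{\p_0})\le\delta/16$.
Together with (\ref{fail}), these two facts show that
\[
\E_\p\dist(f_{T_{n_k}},f_\p)\ge\delta/8\qquad\text{for all }k\, .
\]
Since $\dist(f,f_\p)\le\min\{1,\nm{f-f_\p}_Q\}$, the method is not
consistent for $F_\p$, contrary to our assumption. Every method thus fails
for some homeomorphism that is conjugate to the adding machine and has an
absolutely continuous invariant measure. This completes the proof of the
main result.

In summary, the expectation of \cite{AnSt07} that ergodicity alone does
not allow universal forecasting is false for every noise with a density,
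and true for every other noise that is not deterministic. With a density,
one SVM handles chaotic, intermittent and quasiperiodic dynamics alike.
With a singular component of any positive weight, knowing the noise law
does not help.

We also note that the proofs of statements 1--6 use only that $(x_i)$ is a
bounded stationary ergodic process independent of the noise. One simply
conditions on the whole sequence $(x_i)$ instead of $x_0$. They therefore
apply to bounded systems with dynamic noise, and to systems of which only
some coordinates are observed, such as the Lorenz example of
\cite{AnSt07}. The Gaussian noise used in that example is not covered by
the consistency theorem given there.

Finally, our results concern the least squares loss and i.i.d.\ noise,
whereas \cite{StAn09} also allows other losses and correlated noise. We do
not claim that the logarithmic factor in (\ref{rate}) is optimal. The
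converse is proved for $m=l=1$ and continuous maps, and we leave open
whether it persists for longer memories or for Lipschitz maps.

\end{document}
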